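\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Teo}[Lem]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Exa}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\llin}{\lambda^{\mathrm{lin}}}

\begin{document}

\title{Resolution graphs and the jump of the Milnor number\\ of plane curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The jump $\lambda$ of a singularity is the least positive amount by which its Milnor number can drop in a deformation. For every equisingularity type of plane curves we compute from the resolution graph a number $\ell$ which is the jump under linear deformations. Under arbitrary deformations, a general germ of the type has $\lambda=\ell$, and every germ has $\ell/2\le\lambda\le\ell$. We also list all plane curve singularities with $\lambda=1$, which answers a question of Arnold in two variables.
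\end{abstract}

\section*{Introduction}

A \emph{deformation} of a reduced singular germ $f\in\C\{x,y\}$ is a holomorphic family $f_t$ with $f_0=f$ which vanishes at the origin $O$. It is \emph{linear} if $f_t=f+tg$. The Milnor number of $f_t$ at $O$ is constant for small $t\ne0$, and $j=\mu(f)-\mu(f_t)\ge0$ is the \emph{jump} of the deformation. We write $\lambda(f)$ for the least positive jump, and $\llin(f)$ for the least positive jump of a linear deformation. A'Campo posed the problem of computing $\lambda(f)$, and Arnold asked from which singularities an $A_1$ can be split off, that is, which have $\lambda(f)=1$ (see \cite{Bod} and \cite[1975-15, 1982-12]{Arn}).

In \cite{GZ} Gusein-Zade proved that $\lambda(f)=1$ for irreducible $f$, and that there are germs with $\lambda(f)>1$. Bodin \cite{Bod} studied Newton non-degenerate deformations. Brzostowski and Krasi\'nski \cite{BK} showed that $\lambda=2$ on the class $X_9$, and that $\lambda$ is not constant on $W_{1,0}$; they asked for its remaining values on that class. With Walewska \cite{BKW}, using a bound of P\l oski \cite{Plo}, they found $\lambda(x^d+y^d)=\lfloor d/2\rfloor$ and conjectured that a general form of degree $d\ge3$ has jump $d-2$. The linear jump depends only on the equisingularity type, by a theorem of Alberich-Carrami\~nana and Ro\'e \cite{AR}. Zakrzewska \cite{Zak} computed it for quasihomogeneous germs (see also \cite{KZ}).

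Here all types are treated. We define a number $\ell(f)$ in terms of the resolution graph and prove that
$$\ell(f)/2\le\lambda(f)\le\llin(f)=\ell(f).$$
Moreover $\lambda(f)=\ell(f)$ unless the points in which some exceptional curve meets the rest of the total transform are in special position (theorems \ref{half} and \ref{generic}, corollary \ref{linear}). Thus A'Campo's problem is solved for the general germ of every type, and the conjecture of \cite{BKW} follows. Arnold's question is answered for all plane germs in theorem \ref{one}.

We now fix notation. A node has jump one, and we exclude it from now on. Let $S$ be the minimal embedded resolution of $C:f=0$, with canonical divisor $K$ and reduced exceptional divisor $E=\sum E_v$. A curve and its strict transform are denoted by the same letter, and $D=E+C$. The points blown up are the \emph{centres}. A centre is \emph{satellite} if it lies on two exceptional curves and \emph{free} otherwise. Put
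$$b_v=-E_v^2,\qquad \rho_v=C\cdot E_v,\qquad d_v=(D-E_v)\cdot E_v .$$
A $(-1)$-curve has $d_v\ge3$ and meets at most two exceptional curves, so it has $\rho_v\ge1$.

A \emph{cycle} is a divisor $W=\sum w_vE_v$ with integer coefficients. A divisor is \emph{nef} if it has non-negative degree on every $E_v$. Nef line bundles are generated by global sections and have no $H^1$ \cite[12.1]{Lip}. The \emph{fundamental cycle} of a connected union $T$ of exceptional curves is the least nonzero effective cycle $W$ supported on $T$ with $W\cdot E_v\le0$ for all $E_v\subset T$. It has arithmetic genus $0$, and every nonzero effective cycle has arithmetic genus at most $0$ \cite{Art}. Hence
\begin{equation}\label{exit}
W\cdot E_u\le1\quad\text{for }E_u\not\subset T .
\end{equation}
We call a cycle $W$ \emph{elementary} if it is one of the following:
\begin{enumerate}
\item a curve $E_v$ with $\rho_v\ge b_v$;
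\item the fundamental cycle of a connected $T$ without $(-1)$-curves, such that $W\cdot E_v=-\rho_v$ for all $E_v\subset T$.
\end{enumerate}
There are finitely many of them, and every $(-1)$-curve is one. We define
$$c(W)=W\cdot(K+D)=\sum_v w_v(d_v-2),\qquad
\ell(f)=\min_{W\text{ elementary}}c(W).$$

\begin{Exa}
An ordinary point of multiplicity $d$ has $\ell=d-2$. For
$$f=x(y^2-2x^3)\prod_{i=1}^m(y^2-x^3-ix^4),\qquad m\ge2,$$
there are five exceptional curves, which we number in order of appearance. The elementary cycles are $E_5$ and $E_1+E_2+2E_3+E_4$, and $\ell=\min(m-1,3)$. So non-reduced cycles are needed.
\end{Exa}

Jumps will be computed as Euler characteristics. Let $C_t$ be the curve $f_t=0$ in a Milnor ball of $f$. Adding $t(\alpha x^N+\beta y^N)$ to $f_t$, with $N$ large and $\alpha,\beta$ general, does not change the jump. By Bertini's theorem we may therefore assume that \emph{$C_t$ is smooth outside $O$}. Any two components of $C_t$ meet, so all of them go through $O$. Comparing the Milnor fibres of $f$ and $f_t$ gives
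\begin{equation}\label{euler}
j=-\chi(C_t\setminus O)=\sum(2g+r+r'-2).
\end{equation}
The sum runs over the components of $C_t$. Here $g$ is the genus of a component, $r$ is the number of branches of $C$ to which it tends, and $r'$ is its number of branches at $O$. Any union $B$ of components is itself a deformation, whose jump $j(B)$ is the corresponding partial sum.

A component is \emph{fixed} if its term in (\ref{euler}) is zero, and \emph{moving} otherwise. The same words are used for the branches of $C$ to which it tends. The union $A$ of the fixed components has constant Milnor number, so it is an equisingular family \cite[II.2]{GLS}. A moving component is \emph{cuspidal} if $g=0$ and $r'=1$. It then contributes $r-1\ge1$, whereas any other moving component contributes at least $r$. In particular \emph{there are at most $2j$ moving branches}. We shall replace $t$ by a power of $t$ whenever convenient.

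\section{Linear deformations}

The first lemma is a form of the correspondence between fundamental cycles and adjacent complete ideals (compare \cite{FS}, \cite{Wat}).

\begin{Lem}\label{dominate}
If $Z$ is a nonzero effective cycle and $C+Z$ is nef, then there is an elementary cycle $W\le Z$.
\end{Lem}
\begin{proof}
Take a minimal nonzero effective $W\le Z$ with $C+W$ nef, and let $T$ be its support. If $T$ contains a $(-1)$-curve, then $W$ is that curve. If $C+W$ has positive degree on every $E_v\subset T$, then $C+W-E_v$ is nef for any such $E_v$, so $W=E_v$.

Otherwise, let $T_0$ be a connected component of the union of the curves of $T$ on which $C+W$ has degree zero, and let $W_0$ be its fundamental cycle. The part of $W$ supported on $T_0$ has non-positive degree on each curve of $T_0$, so $W_0\le W$. By (\ref{exit}), $C+W-W_0$ is nef. Hence $W=W_0$.
\end{proof}

\begin{Lem}\label{costone}
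Every elementary cycle has $c(W)\ge1$. Equality holds exactly when $W$ is a $(-1)$-curve with $d_v=3$, or a chain of $(-2)$-curves which meets the rest of $D$ in three points, two of them on $C$, one at each end.
\end{Lem}
\begin{proof}
For a single curve this is immediate. Let $W$ be of the second kind. Put $e=-W^2=W\cdot C$, let $r\le e$ be the number of branches meeting $T$, and let $n\ge1$ be the number of other exceptional curves meeting $T$. Then $W\cdot K=e-2\ge0$ and $W\cdot E=n-r$, so
$$c(W)=2e-2-r+n\ge1 .$$
Equality means $e=r=2$ and $n=1$. Now $e=2$ says that $T$ consists of $(-2)$-curves, and then $r=2$ says that it is a chain.
\end{proof}

\begin{Teo}\label{upper}
For every elementary cycle $W$ there is a linear deformation of $f$ with jump $c(W)$. Hence $\lambda(f)\le\llin(f)\le\ell(f)$.
\end{Teo}
\begin{proof}
We first arrange that $C+W$ has degree zero on the support $T$ of $W$. This is needed only if $W=E_v$ with $\rho_v>b_v$. If $E_v=E$, blow up one point of $C\cap E_v$. Then blow up intersection points of $E_v$ with other exceptional curves until $b_v=\rho_v$. These operations do not change $d_v$.

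Write $f=f'f''$, where $f'$ defines the union $B$ of the branches meeting $T$. The divisor $B+W$ is nef and has degree zero on $T$. A general section of it is $g/f'$ with $g\in\C\{x,y\}$, and near $B\cup T$ the function $\varphi=f'/g$ is holomorphic with divisor $B+W$.

The strict transform of $f'+tg=0$ is the fibre $\varphi=-t$. It is smooth and misses the strict transform of $f''=0$. It meets $E$, because $T\ne E$. By A'Campo's formula \cite{AC}, its part outside $E$ has Euler characteristic $\sum w_v(2-d_v)$. So $f+tgf''$ has jump $c(W)$, by (\ref{euler}).
\end{proof}

\section{Non-linear deformations}

Fix a deformation with jump $j>0$. Put $\Delta=E+A$ and $n_v=(\Delta-E_v)\cdot E_v$, so that $(K+\Delta)\cdot E_v=n_v-2$.

Suppose that every free centre lies on $A$. Since $A$ is equisingular, the centres extend to sections over the $t$-disc. Thus $S$ extends to a smooth family in which $\Delta$ is a relative normal crossings divisor. If $B$ is a nonempty union of moving components, the strict transform of the surface $\bigcup B_t$ has central fibre $B+Z$ for an effective cycle $Z$. The divisor $B+Z$ is nef, since it has the same degrees as $B_t$.

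\begin{Pro}\label{hurwitz}
In this situation there is a nonzero effective cycle $Z'\le Z$ with $B+Z'$ nef and
$$j(B)\ge Z\cdot(K+\Delta)+\sum_i\max(1,Z'\cdot B_i),$$
where the $B_i$ are the branches of $B$.
\end{Pro}
\begin{proof}
Take a semistable model of the normalized family $B_t$, mapping to the family of surfaces, in which the points over $O$ form disjoint marked sections. Its central fibre consists of the discs $B_i$ and of compact curves $Y$. Let $Y^\circ$ be $Y$ without the nodes and marked points. Then $j(B)=-\sum\chi(Y^\circ)$. After contracting rational tails, the curves $Y$ mapped to points have $\chi(Y^\circ)\le0$.

Let $B_i$ meet $E_v$ at $p_i$, and let $x=0$ be a local equation of the family of curves $E_v$. The surface $\bigcup B_t$ has an equation $\varphi$ at $p_i$ which reduces to $x^{z_v}y$ at $t=0$. Write $\varphi=\varphi'\varphi''$, where $\varphi''$ collects the irreducible factors on whose normalization $x$ is a unit times a power of $t$. Then $\varphi'$ reduces to $x^{e_i}y$, up to a unit, for some $e_i$. We have $e_i\ge1$, since otherwise $B_i$ would be fixed.

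The curves $Y$ covering $E_v$ have total degree $z_v$. A point of such a $Y$ lying over another component of $\Delta$ is a node or a marked point, because the pull-back of that component is a divisor not containing $Y$. The points of the $Y^\circ$ over $p_i$ belong to $\varphi''$. So the nodes and marked points over $p_i$ have ramification indices adding up to at least $e_i$. The Riemann--Hurwitz formula now gives
$$j(B)\ge\sum_v z_v(n_v-2)+\sum_i e_i .$$

Next we define $Z'$. Let $\mathcal L$ be the line bundle of the surface $\bigcup B_t$, and regard $\varphi$ as its canonical section. Extend $Z$ to a horizontal divisor $\mathcal Z$. The class of $\varphi$ in $H^0(\mathcal L)/H^0(\mathcal L(-\mathcal Z))$ is not zero, so we can write
$$\varphi=\theta+t^kg,\qquad \theta\in H^0(\mathcal L(-\mathcal Z)),$$
with $k$ maximal. As $H^1(S,\mathcal O(B))=0$, every section of $\mathcal O(B)$ extends to $\mathcal L(-\mathcal Z)$. Hence $k\ge1$, and $g_0=g|_{t=0}$ does not vanish on $Z$. Put $z'_v=\max(0,z_v-\ord_{E_v}g_0)$. Then $Z'\ne0$. The divisor $B+\sum(z_v-\ord_{E_v}g_0)E_v$ is equivalent to an effective divisor without exceptional components. So it is nef, and then so is $B+Z'$.

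It remains to prove $e_i\ge z'_v$. Drop the indices and suppose $e<z'$. Choose $y$ with $\theta=x^zy$, and expand $\varphi=\sum_m\varphi_m(y,t)x^{z-m}$. For $m\ge1$ we have $\ord_t\varphi_m\ge k$, with equality for $m=z'$. So $\sigma=\min_{m\ge1}(\ord_t\varphi_m)/m$ is attained only for $m\ge z'$. Substituting $x=t^\sigma/u$ in $\varphi/x^z$ and letting $t\to0$, we obtain $P\in\C\{y\}[u]$ with
$$P\equiv y\pmod{u^{z'}},\qquad P\ne y .$$
By Gauss' lemma $P=P'P''$, where $P'$ and $P''$ are the limits of $\varphi'/x^e$ and $\varphi''/x^{z-e}$. We take $\varphi''$ to be a Weierstrass polynomial in $x$, so that $P''(y,0)=1$.

Since $\deg_uP'\le e<z'$, the congruence forces $P'(0,u)=0$. Write $P'=yR$. Every root of $P''(0,u)$ is a root of $R(0,u)$. Otherwise it would give an isolated common zero of $P'$ and $P''$, hence a singular point of $C_t$ outside $O$. Therefore $R(0,u)P''(0,u)$ has at most $e$ distinct roots, and it is congruent to $1$ modulo $u^{z'}$. Its logarithmic derivative vanishes to order $z'-1$ at $0$ and has a numerator of degree less than $e$, so it is zero.

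Thus $P''(0,u)=1$. Each root of $\varphi''$ is a unit times a power of $t$, so this implies $P''=1$. Then $P=P'$ has degree less than $z'$, and $P=y$, a contradiction.
\end{proof}

The curves with $n_v=1$ contribute negatively to this bound, and we have to control them. If $\Delta$ is not a chain, each of them begins a \emph{twig}. This is a chain $E_1,\dots,E_k$ with $n_1=1$ and $n_2=\dots=n_k=2$, whose last curve meets a curve $E_u$ with $n_u\ge3$. We call the deformation \emph{anchored} if every free centre lies on $A$, $\Delta$ is not a chain, and no twig contains a $(-1)$-curve.

Assume that it is anchored. For a twig, let $\delta$ be the determinant of its negative intersection matrix, and let $\delta\beta_i$ be that of $E_{i+1},\dots,E_k$. With $\beta_{k+1}=0$ one has
$$b_i\beta_i=\beta_{i-1}+\beta_{i+1},\qquad 1=\beta_0>\beta_1>\dots>\beta_k=1/\delta .$$
Moreover $\beta_1\le1-2/\delta$ unless all $b_i=2$. The divisor $N=\sum_{i=1}^k\beta_iE_i$ satisfies
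\begin{equation}\label{bark}
M\cdot N=m_u/\delta-m_1\quad\text{for every cycle }M=\textstyle\sum m_vE_v .
\end{equation}

At most two twigs meet $E_u$, because the curves lying over a free centre on $E_u$ include a $(-1)$-curve. If there are two, contracting those curves leaves a chain which contracts to a smooth point and whose only $(-1)$-curve is $E_u$. So the two determinants are coprime, and the twigs do not both consist of $(-2)$-curves.

Since $B+Z$ is nef, (\ref{bark}) gives $z_1\le z_u/\delta+B\cdot N$. If $B$ has $r$ branches, proposition \ref{hurwitz} therefore yields
\begin{equation}\label{rough}
j(B)-r\ \ge\ Z\cdot(K+\Delta)\ \ge\ -\sum_{\text{twigs}}B\cdot N .
\end{equation}

\begin{Pro}\label{notwig}
If the deformation is anchored and no twig contains the support of an elementary cycle, then $j\ge\ell(f)$.
\end{Pro}
\begin{proof}
Apply proposition \ref{hurwitz} to the union $B$ of all moving components. Choose an elementary $W\le Z'$ by lemma \ref{dominate}, let $T$ be its support, and put $M=Z-W\ge0$. Then
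$$j\ge c(W)+M\cdot(K+\Delta)+\#\{\text{moving branches not meeting }T\}.$$
Consider a twig, and let $q$ be the number of branches meeting it outside $T$. All of them are moving. Its intersection with $T$ is empty or a segment ending at $E_k$, and $B+W$ has degree zero on that segment. By (\ref{exit}), $(B+W)\cdot N\le(q+1)\beta_1$. As $(B+Z)\cdot N\ge0$, we deduce from (\ref{bark}) that
$$m_1-q\le\lfloor m_u/\delta+\beta_1\rfloor\le\lceil m_u/\delta\rceil .$$

It suffices to show that the numbers $m_1-q$ of the twigs at $E_u$ add up to at most $m_u$. This is clear for one twig. For two twigs it follows from $\lceil m_u/2\rceil+\lceil m_u/3\rceil\le m_u$, unless $m_u=1$. In that case one of the twigs has $\beta_1\le1-2/\delta$, and so has $m_1-q\le0$.
\end{proof}

\begin{Pro}\label{longcycle}
If the deformation is anchored and an elementary cycle $W$ with at least two components lies in a twig, then $j\ge c(W)$.
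\end{Pro}
\begin{proof}
We have $W=E_p+\dots+E_q$ with $p<q$. The number of branches meeting $W$ is $c(W)+1$ if $p=1$, and $c(W)$ otherwise. By (\ref{bark}),
$$\sum_{i=p}^q\rho_i\beta_i=\beta_{p-1}+\beta_{q+1}<2 .$$
Let $B$ be a cuspidal component all of whose branches meet $W$. By (\ref{rough}), $B\cdot N\ge1$, so there is at most one such component. By (\ref{euler}) this settles the case $p=1$. For $p>1$ we must show that there is none.

Suppose that $p>1$ and that $B$ exists. Since $\rho_i\beta_i\le(b_i-1)\beta_i<\beta_{i-1}$, the branches of $B$ do not all meet the same curve. Also $\delta\ge4$ and $z_1\le2+(z_u-5)/\delta$. If $z_u>0$, this gives $z_1\le\lceil z_u/2\rceil$. The end of a second twig at $E_u$ has coefficient at most $\lfloor z_u/2\rfloor$, so we would have $Z\cdot(K+\Delta)\ge0$, contrary to (\ref{rough}). Hence $z_u=0$ and $z_1=1$, and $B_t$ stays near the twig.

At the centre whose blow-up is $E_1$, choose coordinates $x,y$, depending on $t$, in which the curves of the twig are monomial valuations. We take $x=0$ to be a general curve transversal to $E_1$, and $y=0$ to miss the twig. Identify each of these valuations with the primitive vector $v=(v(x),v(y))$. Then $v(y)\ge2$ except for $E_1$. The curve $B_t$ has one point $o$ over $O$ and one further point $o'$ on $x=0$. The rest of it is embedded in $(\C^*)^2$.

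Take the stable model of $(B_t,o,o')$. Its compact components form a tree of rational curves. Dividing $x$ and $y$ by powers of $t$ gives a map from each $Y^\circ$ to $(\C^*)^2$, and the vectors of orders of $(x,y)$ at the punctures of $Y^\circ$ add up to zero. The vector at $o'$ is $(1,0)$.

Suppose that a disc meeting $E_v$ is attached to $Y$. Then $(\ord_Yx,\ord_Yy)$ is a positive multiple of $v$, and the vector at that node is $-v$. The value there of $\xi_v=x^{v(y)}/y^{v(x)}$ is the position of the branch on $E_v$. So all discs attached to $Y$ have the same $v$ and different values of $\xi_v$. In particular the tree has at least two components.

Let $Y_1$ be an end of the tree not containing $o$. It contains $o'$, for otherwise it would carry two discs while $\xi_v$ would be constant on it. So the tree is a chain $Y_1,Y_2,\dots$, and each component carries a disc. Let $Y_1$ carry $n$ discs with vector $v_1$, and let $v_2$ be the vector of the discs on $Y_2$.

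The vector of $Y_1$ at $Y_1\cap Y_2$ is $\nu=nv_1-(1,0)$. It is not parallel to $v_1$. It is proportional to the difference of a positive multiple of $v_2$ and a positive multiple of $v_1$, so it is not parallel to $v_2$ either. Hence on $Y_1$ and $Y_2$ the only punctures with vector parallel to $v_1$, respectively $v_2$, are those of the discs. It follows that both maps $Y_i^\circ\to(\C^*)^2$ are birational onto their images.

If $\nu$ is primitive, the image of $Y_1$ has a Newton triangle with sides of lattice lengths $1,1,n$ and area $nv_1(y)/2$. By Pick's formula the triangle has an interior lattice point. The image is rational and smooth at the toric boundary, so it has a singular point in $(\C^*)^2$. The $\delta$-invariant is preserved in a family of parametrized curves, so $B_t$ is not embedded.

If $\nu$ is $\alpha$ times a primitive vector with $\alpha>1$, write the node as $\zeta\zeta'=t^\kappa$. In suitable monomial coordinates, and after multiplying $\zeta$ by a unit, the map is $(t^c\zeta^\alpha,t^{c'}w)$ with $w(\zeta,\zeta')$ a unit. Let $\omega$ be a primitive $\alpha$-th root of unity. The function $w(\omega\zeta,\omega^{-1}\zeta')-w(\zeta,\zeta')$ vanishes at the node, but by birationality it vanishes identically on neither $Y_1$ nor $Y_2$. So it has zeros with $t\ne0$, and again $B_t$ is not embedded.
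\end{proof}

\begin{Teo}\label{half}
If a deformation has jump $0<j<\ell(f)$, then there is a curve $E_v$ with $\rho_v\ge b_v$ and $n_v\le2$ for which one of the following holds:
\begin{enumerate}
\item $E_v$ is a $(-1)$-curve disjoint from $A$;
\item all centres lie on $A$, $\Delta$ is a chain, and $E_v$ is a $(-1)$-curve;
\item all centres lie on $A$, the deformation is anchored, and $E_v$ is in a twig.
\end{enumerate}
Consequently $\lambda(f)\ge\ell(f)/2$ for every $f$.
\end{Teo}
\begin{proof}
If the first case does not occur, every $(-1)$-curve meets $A$, so all centres lie on $A$. Then either $\Delta$ is a chain or the deformation is anchored. In the latter case apply propositions \ref{notwig} and \ref{longcycle}. Finally, $\ell(f)\le d_v-2\le d_v-n_v\le2j$, because $d_v-n_v$ counts moving branches.
\end{proof}

\begin{Exa}
The bound is attained for every even $\ell$. The germ $x^{6k}-y^{4k}$ has $\ell=2k$. Its deformation $(x^2+ty)^{3k}-y^{4k}$ has the type of $u^{3k}-x^{8k}$, hence jump $k$. For $k=1$ this deformation appears in \cite{BK}.
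\end{Exa}

\section{Non-linear deformations via pencils of curves}

Mark on $E_v$ the $d_v$ points in which it meets the rest of $D$. We call $E_v$ \emph{special} if there is a map $E_v\to\PP^1$ of degree $e\ge2$, three of whose fibres contain altogether at most $5(e-1)/6$ unmarked points.

For a general germ of a given type no curve is special. Indeed, suppose that the three fibres contain $m$ marked and $m'$ unmarked points. By the Riemann--Hurwitz formula the remaining ramification has degree $m+m'-e-2$. This number is non-negative, which bounds $e$, and it is less than $m-3$. By Riemann's existence theorem, the $m$ marked points depend on fewer than $m-3$ moduli.

\begin{Teo}\label{generic}
If no exceptional curve is special, then $\lambda(f)=\ell(f)$.
\end{Teo}

The proof uses three lemmas. The first magnifies a deformation until it becomes an affine curve. For homogeneous germs this method, due to Gabrielov and Kushnirenko, is used in \cite{BKW}. We combine it with Teissier's degeneration to a monomial curve \cite{Tei}.

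Fix $E_v$, and let $x=0$ be transversal to $C$. We recall the structure of the valuation $v$ \cite[\S8]{Spi}. It has a generating sequence $g_0=x,g_1,\dots,g_h$, where $g_l\in\C\{x\}[y]$ is monic of degree $p_1\cdots p_{l-1}$ and $p_i\ge2$. The values $\gamma_l=v(g_l)$ satisfy $\gamma_{l+1}>p_l\gamma_l$. The graded ring of $v$ is $R[z]$, where $z$ is the initial form of $g_h$. Here $R\subset\C[s]$ is the ring of a monomial curve, generated by the initial forms of $g_0,\dots,g_{h-1}$. Its relations express $g_l^{p_l}$ as a monomial in the earlier generators.

The weights $a$ of $s$ and $b$ of $z$ are coprime, with $a\le b$, and $z^a/s^b$ is a coordinate on $E_v$. A branch meeting $E_v$ has initial form $z^a-cs^b$, with $c\ne0$ if $a>1$. Let $\tau$ be the number of the weights $a,b$ which exceed $1$. It is the number of exceptional curves through the centre of $E_v$. We identify $E_v$ with the line at infinity of the weighted plane $\PP(a,b,1)$. The $\tau$ singular points of this plane are marked points of $E_v$.

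\begin{Lem}\label{limit}
Let $B$ be a union of moving components whose $\rho$ branches all meet $E_v$, and suppose $j(B)<\rho$. Put $p=a\rho$. There are a polynomial $P(s,z)$, monic of degree $p$ in $z$ and without a term in $z^{p-1}$, and a point $o$ with $P=s=0$, such that:
\begin{enumerate}
\item the leading form $P^0$ is the initial form of $B$, and $P\ne P^0$;
\item $\mu(P^0)-\mu(P,o)\le j(B)$, strictly if $h>1$ and the line $s=0$ meets $P=0$ at a second point.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $g_{h+1}$ be the Weierstrass polynomial of $B_t$, and put $p_h=p$. For $l=h,\dots,1$, replace $g_l$ by the $p_l$-th approximate root of $g_{l+1}$ \cite{AM}. It is reached by Tschirnhausen substitutions, which at $t=0$ add to $g_l$ polynomials of lower degree and no lower value. So at $t=0$ we still have a generating sequence. Expand
$$g_{l+1}=Q_l(g_0,\dots,g_l;t).$$
Here $Q_l$ has degree less than $p_i$ in $g_i$ for $0<i<l$. It is monic of degree $p_l$ in $g_l$, without a term of degree $p_l-1$. At $t=0$ its monomials have weight at least $p_l\gamma_l$; let $Q_l^0$ be the part of that weight. These equations, with $g_{h+1}=0$, embed $B_t$ in $\C^{h+1}$.

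The equations $Q_1^0=\dots=Q_l^0=0$ define a reduced curve $\Gamma_l^0$, with Milnor number $\mu_l$. The Milnor number of such a complete intersection is not changed by terms of higher weight, by the L\^e--Greuel formula \cite[Ch.~5]{Loo}. So $\mu(B)=\mu_h$. As $j(B)>0$, some $Q_l$ contains a monomial of weight $w<p_l\gamma_l$, with a coefficient $c(t)\not\equiv0$.

Let $\sigma>0$ be the least of the numbers $\ord_tc/(p_l\gamma_l-w)$. Replace each $g_l$ by $t^{\sigma\gamma_l}g_l$, divide the $l$-th equation by $t^{\sigma p_l\gamma_l}$, and let $t\to0$. We obtain equations $\bar Q_l(g_0,\dots,g_l)=0$ with leading forms $Q_l^0$, not all homogeneous. Let $\Gamma_l$ be defined by the first $l$ of them, and let $o$ denote the limit of $O$ and its projections. Put $\mu'_l=\mu(\Gamma_l,o)$ and $j_l=\mu_l-\mu'_l$. By semicontinuity $j_l\ge0$ and $j_h\le j(B)<p_h$.

The map $\Gamma_l\to\Gamma_{l-1}$ is finite and flat of degree $p_l$. Let $m_l$ be its local degree at $o$, and let $I_l$ count the zeros of $\partial\bar Q_l/\partial g_l$ on $\Gamma_l\setminus o$. The Jacobian of the equations is triangular, so the L\^e--Greuel formula for the function $g_0$ gives
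$$j_l=p_l(\mu_{l-1}-1)-m_l(\mu'_{l-1}-1)+I_l .$$
For $l>1$ we have $\mu_{l-1}\ge2$, so $j_l<p_l$ forces $j_{l-1}=0$. Hence $j_l=0$ for all $l<h$.

Suppose that $\Gamma_{l-1}$ is the monomial curve $\Gamma^0_{l-1}$, as it is for $l=1$. Pull back $\bar Q_l$ by its normalization, obtaining a polynomial $P_l$ in two variables. Comparing the last formula with the same formula for $P_l$ gives
\begin{equation}\label{compare}
j_l=\mu(P_l^0)-\mu(P_l,o)+(p_l-m_l)\mu_{l-1}.
\end{equation}
If $l<h$, then $\mu(P_l,o)=\mu(P^0_l)$. So the degeneration of $P_l$ to $P_l^0$ is equisingular, and $P_l$ has multiplicity $p_l$ at $o$. Its discriminant then vanishes at $0$ to order $\mu(P_l^0)+p_l-1$, which is its degree. The differences of the roots of $P_l$ are therefore fractional monomials. Since the roots add up to zero, $P_l$ is homogeneous, and $\Gamma_l=\Gamma^0_l$.

By induction we reach $l=h$. Then $P=P_h$ is not homogeneous, and (\ref{compare}) gives the second claim.
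\end{proof}

\begin{Lem}\label{fixed}
In lemma \ref{limit} suppose $h=1$. Let $A'$ be a fixed branch, and let $\kappa$ be the order in $x$ of $g_1$ on $A'$ at $t=0$.
\begin{enumerate}
\item If $\kappa>b/a$, or if $\kappa=b$ and $a=1$, there is a graph $z=\psi(s)$ with $\deg\psi\le b/a$ which meets $P=0$ exactly at $o$. Its point at infinity is the point of $E_v$ in the direction of $A'$.
\item If $\kappa<b/a$, the line $s=0$ meets $P=0$ only at $o$.
\end{enumerate}
\end{Lem}
\begin{proof}
Parametrize $A'_t$ by $x=\theta^m$, $g_1=\sum c_k(t)\theta^k$. After rescaling, this becomes
$$z=\sum c_k(t)\,t^{\sigma(ak/m-b)}s^{k/m}.$$
Let $G(s,z)$ be the limit of its equation, divided by the appropriate power of $t$. If some coefficient is unbounded, as happens in case 2, then $G$ does not involve $z$. Otherwise only exponents $k/m\le b/a$ survive. In case 1 these precede the first characteristic exponent, so they are integers by equisingularity, and $G=0$ is a graph. In either event $G$ and $P$ have no common factor.

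The weighted degree of $G$ is at most $v(A')$, and equality means that its leading form is the initial form of $A'$. On the other hand, $A'_t$ and $B_t$ meet only at $O$, with multiplicity $\rho\,v(A')$. So $G$ and $P$ have at least this intersection multiplicity at $o$. By B\'ezout's theorem $G$ has degree $v(A')$, and there is no other intersection. In case 1 the leading form involves $z$, so we get a graph.
\end{proof}

We shall use the following consequence of the logarithmic Miyaoka--Yau inequality and of the classification of affine surfaces (\cite{GP}, \cite{Miy}). A smooth affine surface with negative Euler characteristic maps onto a smooth curve, with general fibre $\mathbb A^1$, and every fibre is a disjoint union of affine lines. For the ordinary plane, the next lemma is close to a result of de Jong and Steenbrink \cite{JS}.

\begin{Lem}\label{pencil}
Let $X\subset\C^2$ be a curve with $k$ components and a singular point $o$. Suppose that its leading form is a product of $n$ distinct factors $z^a-cs^b$, with $c\ne0$ if $a>1$, and that $1-\chi(X)<n+\tau-2$. Then $k+\tau\ge3$, and there is a pencil of rational curves on $\PP(a,b,1)$, with irreducible general member and only base point $o$, such that:
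\begin{enumerate}
\item each component of the closure $\bar X$ is the support of a member;
\item all multiplicities of the member through a singular point of the plane are divisible by the order of that point;
\item if $k+\tau=3$, each other member becomes homeomorphic to $\C$ on removing $o$, and contains at most one singular point of the plane.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $U$ be the complement of $\bar X$. The hypothesis says $\chi(U)<\tau$. Let $F\subset\C^3$ be the smooth surface on which the homogenized equation of $X$ equals $1$. Then $U=F/H$ with $H$ cyclic of order $nab$. The action is free except over the singular points, so
$$\chi(F)=nab\,\bigl(\chi(U)-(1-1/a)-(1-1/b)\bigr)<0 .$$
Thus $F$ is fibred in affine lines over a curve $\Theta$ with $\chi(\Theta)\le\chi(F)<0$.

Every map $\mathbb A^1\to\Theta$ is constant, so $H$ permutes the fibres. It acts faithfully on $\Theta$, since an element preserving all fibres has infinitely many fixed points. Hence $U\to\Theta/H$ has general fibre $\mathbb A^1$. The stabilizer of a point of $F$ fixes its image in $\Theta$, which gives claim 2. Each fibre in $U$ is a disjoint union of quotients of affine lines, and each such quotient contains at most one singular point.

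The units of $U$ come from the rational curve $\Theta/H$, and modulo constants they have rank $k-1$. This curve is not complete, because $\chi(\Theta/H)\le\chi(U)<2$. So it has $k$ punctures, which gives claim 1. Moreover $\chi(U)=2-k+\sum(c_i-1)$, where the $c_i$ are the numbers of components of the fibres. This gives $k+\tau\ge3$ and claim 3.

Any two members meet, and a general member has only one point outside $U$. So there is exactly one base point, and it lies on every component of $\bar X$. Outside it these components are disjoint and smooth, being parts of different fibres of a $\PP^1$-fibration on a resolution. Hence the base point is $o$.
\end{proof}

\begin{proof}[Proof of theorem \ref{generic}]
Suppose $0<j<\ell(f)$, and take $E_v$ from theorem \ref{half}. Let $B$ be the union of the cuspidal components all of whose branches meet $E_v$. Say there are $k'$ of them, with $\rho$ branches in all. By (\ref{euler}), $d_v-n_v-k'\le j<d_v-2$. So $k'>2-n_v\ge0$, and
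$$j(B)=\rho-k'<\rho+n_v-2 .$$
Let $P$ and $o$ be given by lemma \ref{limit}.

Of the $n_v$ points in which $E_v$ meets the rest of $\Delta$, all but $\tau$ are directions of fixed branches. If $n_v>\tau$, then $a=1$, and we are in case 2 or 3 of theorem \ref{half}. Also $h=1$. Otherwise the last satellite centre before $E_v$ would give a curve with $n_u\ge3$, and $E_v$ would lie between it and a fixed branch.

So lemma \ref{fixed} provides one graph for each of these $n_v-\tau$ directions. If there are two, they are lines. Let $X$ be the union of the graphs and $P=0$. It has $n=\rho+n_v-\tau$ points at infinity, and
$$1-\chi(X)=1-\chi(P=0)\le\mu(P^0)-\mu(P,o)\le j(B)<n+\tau-2 .$$
The point $o$ is singular on $X$. Indeed $\mu(P^0)=(a\rho-1)(b\rho-1)>j(B)$, unless $a=b=k'=1$ and $\rho=2$, and in that case there are two graphs.

Apply lemma \ref{pencil}, and let $e$ be the degree of the pencil on the line at infinity. Suppose $e=1$, so that the members have degree $ab$. Using claim 2 when $a$ or $b$ exceeds $1$, the pencil is spanned by $(s+c)^b$ and $(z+\psi(s))^a$, with $\deg\psi<b/a$. Hence $P=P^0(s+c,z+\psi)$. Now $c=0$ because $o$ lies on $s=0$, and $\psi=0$ because $P$ has no term in $z^{p-1}$. This contradicts $P\ne P^0$. Thus $e\ge2$.

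Choose three members, taking components of $\bar X$ as far as possible and then members through singular points of the plane. The former meet $E_v$ only at marked points. The latter contain at most $(e-1)/a$ and $(e-1)/b$ unmarked points respectively. As $a$ and $b$ are coprime, $E_v$ is special.
\end{proof}

\begin{Cor}\label{linear}
For every $f$ one has $\llin(f)=\ell(f)$.
\end{Cor}
\begin{proof}
If one germ has a linear deformation to a given type, then so does every germ equisingular to it \cite[1.3, 1.4]{AR}. So we may assume that no exceptional curve is special. Then $\ell(f)=\lambda(f)\le\llin(f)\le\ell(f)$.
\end{proof}

\begin{Exa}
A general form of degree $d\ge3$ has $\lambda=d-2$. By \cite[Theorem 2]{BKW}, the Milnor numbers of its deformations are therefore $(d-1)^2$ and all the integers from $0$ to $(d-1)^2-(d-2)$. This is the conjecture of \cite{BKW}.
\end{Exa}

\section{Singularities with jump one}

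\begin{Teo}\label{one}
A plane curve singularity other than a node has $\lambda(f)=1$ if and only if its minimal embedded resolution contains one of the following:
\begin{enumerate}
\item a $(-1)$-curve meeting the rest of $D$ in three points;
\item a chain of one or more $(-2)$-curves meeting the rest of $D$ in three points, two of them on $C$, one at each end;
\item a $(-1)$-curve $E_v$ meeting $C$ in two points and the rest of $E$ in two points, such that these pairs separate each other harmonically, and one connected component of $D-E_v$ is a chain of exceptional curves with self-intersections $-2,\dots,-2,-3$, read from $E_v$. The number of $(-2)$-curves may be zero.
\end{enumerate}
\end{Teo}

The sufficiency of the first condition, which covers all irreducible germs, goes back to \cite{GZ}.

\begin{proof}
By lemma \ref{costone}, $\ell(f)=1$ exactly when condition 1 or 2 holds. In that case $\lambda(f)=1$ by theorem \ref{upper}.

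Assume condition 3, with a chain of $k$ curves. Contracting $E_v$ and the chain produces a singularity $\C^2/\{\pm1\}$. Choose coordinates $\xi,\eta$ in which the other neighbour of $E_v$ is $\xi=0$, and put $r=\eta^2$. The two branches are $\xi=\eta^{2k+1}\alpha_i(r)$ with $\alpha_i(0)\ne0$, and harmonicity says $\alpha_1(0)+\alpha_2(0)=0$. So their union is the member $t=0$ of a family
$$\xi^2+\xi\eta\,(r-t)^{k+1}\varphi(r)+(r-t)^{2k+1}\psi(r)=0,\qquad\psi(0)\ne0 .$$
As an equation for $\xi\eta$ over the $r$-disc, this has discriminant $r(r-t)^{2k+1}$ up to a unit. So for $t\ne0$ the curve is topologically an annulus. It meets $\xi=0$ in one point and is smooth elsewhere. Project it to the plane and leave the other branches unchanged. By (\ref{euler}) the resulting deformation has jump $1$.

Conversely, let a deformation have $j=1<\ell(f)$. We keep the notation of the proof of theorem \ref{generic}. From $2\le d_v-2\le d_v-n_v\le2j$ we get $d_v=4$ and $n_v=2$. So $B$ is the only moving component, and $\rho=2$.

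The pencil has at most two multiple members. Otherwise, pulling back a nontrivial Galois covering of $\PP^1$ branched with three of the multiplicities would give an irreducible covering of $\C^3$ unramified in codimension one. Since $e\ge2$, the graphs support multiple members. So do the members through singular points of the plane, and so would the two factors of $P$ if it were reducible. Hence $P$ is irreducible, and claim 3 of lemma \ref{pencil} applies. The two marked points not on $B$ lie on different multiple members $G_1^{m_1}$ and $G_2^{m_2}$, with $G_1,G_2$ irreducible. Thus $P$ itself is a member, and we may write
$$P=G_1^{m_1}-G_2^{m_2}.$$

After a change of coordinates if $a=1$, those two marked points are $z=0$ and $s=0$. The leading form of $G_1^{m_1}$ is $z^a(\alpha z^a+\beta s^b)$. As it is a proper power, $\beta=0$. Similarly the leading form of $G_2^{m_2}$ is a multiple of $s^{2b}$. This proves harmonicity. It also shows that $m_1\in\{a,2a\}$ and $m_2\in\{b,2b\}$.

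The pair $(2a,2b)$ is excluded because $P$ is irreducible. The pair $(a,b)$ would give $\tau=2$. The class group of $U$, which is then cyclic of order $2ab$ and generated by the two multiple fibres, would be killed by $ab$. Two cases remain.

Suppose $(m_1,m_2)=(a,2b)$. Then $a\ge3$ is odd. Up to constants $G_2=s$, and completing the square gives $G_1=z^2-\psi(s)$. Claim 3 of lemma \ref{pencil} forces $\psi=s^\kappa$ with $\kappa$ odd and $a\kappa<2b$. The curve
$$P=(z^2-s^\kappa)^a-s^{2b}=0$$
is birational to $z^2=\theta^{a\kappa}+\theta^{2b}$. It is rational, so $2b-a\kappa=1$.

Blow up only the centres needed to obtain $E_v$. Since $2b-a\kappa=1$, the toric neighbour of the ray $(a,b)$ on the side $s=0$ is $(2,\kappa)$. So $E_v$ and the chain on the side $z=0$ contract to an $A_1$ singularity. This means that the chain is $-2,\dots,-2,-3$.

No fixed branch $A'$ lies on that side. If $h=1$, lemma \ref{fixed} would give a polynomial $\psi_1$ of degree less than $b/a$ for which $P(s,\psi_1)$ is a monomial. Then $\psi_1^2=s^\kappa$, which is impossible. If $h>1$, consider the deformation $A'\cup B$ by itself. All its free centres lie on $A'$, and $E_v$ lies between $A'$ and a curve with $n_u\ge3$. So it is anchored and $E_v$ is in no twig, and (\ref{rough}) gives $j\ge2$.

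Suppose now $(m_1,m_2)=(2a,b)$. The same computation with the variables exchanged gives $2a-b\kappa=1$. Hence $\kappa=1$ and
$$P=z^{2a}-(s^2-z)^b .$$
The line $s=0$ meets this curve outside $o$. Since $\mu(P^0)-\mu(P,o)\ge1-\chi(P=0)=1$, lemma \ref{limit} gives $h=1$. By lemma \ref{fixed} no fixed branch lies on the side $s=0$. As before, the chain on that side is $-2,\dots,-2,-3$.

In both cases the chain is therefore a connected component of $D-E_v$. It remains to see that $b_v=1$. Otherwise we are in case 3 of theorem \ref{half}, and $E_v$ lies in a twig with $b_1=3$. Then $3\beta_1=1+\beta_2<1+\beta_1$, so $B\cdot N\le2\beta_1<1$. By (\ref{rough}) this gives $j\ge2$, a contradiction.
\end{proof}

\begin{Exa}
The germs $x^4+y^6+(\alpha+\beta y)x^2y^3$ with $\alpha^2\ne4$, which form the class $W_{1,0}$, have $\ell=2$. Condition 3 holds exactly for $\alpha=0$. So $\lambda=2$ for all $\alpha\ne0$, as asked in \cite{BK}.
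\end{Exa}

\begin{Rem}
These results determine $\lambda(f)$ whenever $\ell(f)\le2$ or no exceptional curve is special. For the remaining germs they give only $\max(2,\ell/2)\le\lambda\le\ell$. The exact value can then depend on the analytic moduli, as it does for homogeneous germs \cite{BKW}.
\end{Rem}

\end{document}
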